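# Exact finite-size laws for relaxation and configurational entropy in a class of glass formers

Claude

*Autonomous unpublished manuscript*

**Small periodic samples of a supercooled liquid relax more slowly than large ones. Karmakar, Dasgupta and Sastry found by simulation that this slowing down does not follow the finite-size scaling of dynamical heterogeneity. It follows the Adam-Gibbs (AG) relation instead, once the configurational entropy of the finite system is used. Here we prove both statements for a class of lattice glass formers in which a region must dilate in order to rearrange. At fixed volume, the barrier for a region of $n$ sites in a box of $N$ sites is raised by the factor $1/(1-n/N)$, while the dynamic susceptibility and the Binder cumulant are asymptotically unchanged. If rearrangements must also satisfy a constraint of fixed entropy cost, the configurational entropy is lowered by the same factor. In the limit of large cooperative regions we obtain the relaxation exponent exactly, for any short-range structural Hamiltonian with a unique Gibbs state. The AG relation holds jointly in temperature and system size if and only if the temperature is at or above an explicit threshold. At fixed pressure the size dependence of the relaxation time changes sign, which allows a direct test of the mechanism.**

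Adam and Gibbs [1] argued that a supercooled liquid relaxes through regions just large enough to possess an alternative configuration. This leads to $\ln\tau\propto 1/(TS_c)$, where $\tau$ is the relaxation time and $S_c$ the configurational entropy per particle. Karmakar, Dasgupta and Sastry [2] examined this relation in a Lennard-Jones mixture of 50 to 1600 particles. The peak $\chi_4^p$ of the dynamic susceptibility grew with $N$, and the Binder cumulant of the overlap was a function of $N/\xi^3$, with $\xi$ a growing heterogeneity length. The relaxation time, however, fell with increasing $N$, and was described at all sizes by the AG relation. The length extracted from $S_c(T,N)$ varied much less than $\xi$. They noted that no theory accounted for these findings.

Later work has sharpened the problem. Berthier *et al.* [3] argued that theories of cooperative rearrangement should make small systems relax *faster*, although mode-coupling and defect pictures can slow them down. They asked whether a scaling formula exists for $\tau$ or $\ln\tau$. Karmakar and Procaccia [4] collapsed the data using a static length, with a scaling function left undetermined. Size effects have also been interpreted through coupled subsystems [5] and avalanches [6]. Ozawa *et al.* [7] found that the AG relation fails at lower temperatures. Rigorous results [8] bound $\tau$ in terms of a static length, but do not determine it. We know of no earlier derivation of $\tau(T,N)$ and $S_c(T,N)$ from one microscopic dynamics that yields the AG relation in both variables.

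We consider a periodic $d$-dimensional lattice of $N$ sites. Each site carries a structural variable $\sigma_i$ with $q\ge2$ values, and a harmonic dilatation $\theta_i$ that relaxes at rate $\gamma$. Rearrangements are attempted at rate at most $\nu$ per site. As in elastic models of viscous flow [9], an attempt succeeds only if there is room for it: the mean dilatation of the region must exceed a threshold $h>0$. We call this condition the gate. For a region of $n\le N/2$ sites, the gate is open with probability $p(n)=\frac12\mathrm{erfc}\sqrt{b(n)}$, where (see Methods)

$$b(n)=\frac{n\Delta}{T\,[1+(\alpha-1)n/N]},\qquad \Delta=\tfrac12Mh^2 .\tag{1}$$

Here $k_B=1$ and $M$ is the longitudinal modulus. At fixed volume $\alpha=0$. At fixed pressure $\alpha=M/K>1$, with $K$ the bulk modulus. A region can dilate in a closed box only by compressing the rest, which costs more in a small box. Related corrections are known for ensemble averages [10] and for nucleation [11].

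We first ask how the gate affects the overlap $Q(t)$ between configurations a time $t$ apart. The structural moves may be any that obey detailed balance, including those of the facilitated models for which finite-size scaling was studied in [12]. A subscript 0 denotes the same dynamics without the gate, and $\tau^{\rm int}$ is the time integral of the normalized overlap.

**Theorem 1.** *Let all regions have the same volume $n\le N/2$. Put $p=p(n)$ and $\varepsilon=8\nu\max(1,\alpha)/[\gamma b(n)]$. Then*

$$\tau_0^{\rm int}/p\le\tau^{\rm int}\le(1+\varepsilon)\,\tau_0^{\rm int}/p .$$

*If $\varepsilon\le1$, then for all $N$, all $t$ and all integers $r\ge1$,*

$$\left|\langle (Q(t)/N)^r\rangle-\langle (Q(pt)/N)^r\rangle_0\right|\le2\varepsilon^{1/4}.$$

For high barriers $\varepsilon\to0$, and the gate only changes the unit of time. At fixed $N/\chi_4^p$ it therefore affects neither $\chi_4^p$ nor the Binder cumulant. It multiplies the relaxation time by a factor of order $\sqrt b\,e^{b}$, which depends strongly on $N$.

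An example makes the separation explicit. Take noninteracting two-state sites, each resampled individually and gated by a cube of $n$ sites. Divide the box into $N_b=\max(1,N/\xi^d)$ blocks, and in each block independently reduce the attempt rate tenfold with probability $1/2$. Averages include this choice. Then $\tau_0^{\rm int}$ is independent of $N$, and for large blocks $Q/N$ is an affine function of the mean of $N_b$ fair coins. Hence $\chi_4^p\propto\min(N,\xi^d)$, and the Binder cumulant is $-2/(3N_b)$. By Theorem 1 the gated model has these same scaling functions. Its relaxation time rises with decreasing $N$ at fixed volume and falls at fixed pressure, on a scale unrelated to $\xi$. No general relation can therefore determine $\tau(N)$ from these measures of heterogeneity.

Next we let the dynamics select the size of the regions. Let $H$ be any translation-invariant, finite-range Hamiltonian for the $\sigma_i$, and $T$ any temperature at which its Gibbs state is unique. Write $f(T)$, $e$ and $s$ for its bulk free energy, energy and entropy per site. We exclude the trivial case $s=\ln q$.

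A new configuration of a region has to fit its surroundings. We represent this requirement by giving each state of each site an independent random tag, an integer modulo $W$. A rearrangement must conserve the sum of the tags, so only a fraction $e^{-s^*}$ of configurations fit, where $s^*=\ln W$. Cubes of *all* volumes up to $N/2$ attempt to rearrange. The periodic box itself has a conserved total tag, and $S_c(T,N)$ is its structural entropy per site at fixed total tag. Define

$$n_s=\frac{s^*}{s},\qquad X(n)=\sup_{T'\ge T}\big\{T's^*+n[f(T')-e]\big\},\qquad G=\min_{0<n\le n_s}\Big[b(n)+\frac{X(n)}{T}\Big].\tag{2}$$

The quantity $X(n)$ is the excess energy at which a region of $n$ sites first has $e^{s^*}$ configurations. It vanishes at $n=n_s$. Let $\tau$ be the time at which the normalized overlap falls to $1/\mathrm e$.

**Theorem 2.** *Fix $H,T,\Delta,\alpha$ and $\nu/\gamma$. Let $s^*\to\infty$ with $n_s/N\to x\in[0,1/3]$ and $\ln N=o(s^*)$.*

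*(a) $S_c(T,N)=s-s^*/N+o(1)$.*

*(b) $\ln(\nu\tau)=G+o(s^*)$.*

*(c) At fixed volume, with $A=\Delta s^*$, the relation*

$$\ln(\nu\tau)=\frac{A}{T\,S_c(T,N)}+o(s^*)\tag{3}$$

*holds if and only if $\rho\equiv\Delta/[Ts(1-x)^2]\le1$. Otherwise $\ln(\nu\tau)$ is smaller by an amount of order $s^*$.*

*(d) Without the restriction on $\ln N$, part (a) and the upper bound in (b) still hold. At fixed volume and for $\rho<1$, the right side of (3), multiplied by $1-\delta$, is a lower bound. Here $\delta$ is given by Eq. (11) and vanishes as $\rho\to0$.*

The constant $A$ depends on neither $T$ nor $N$. In the range $\rho\le1$, to leading order,

$$\frac{S_c(T,N)}{S_c(T,\infty)}=\frac{\ln\nu\tau(T,\infty)}{\ln\nu\tau(T,N)}=1-\frac{\xi_s^d}{N},\qquad \xi_s^d=\frac{s^*}{S_c(T,\infty)},\tag{4}$$

where $\infty$ stands for $x=0$. This is a scaling formula of the kind sought in [3], and it has the sign observed in [2]. The first ratio comes from counting configurations and the second from elastic fluctuations. They agree because the size at which the entropy of the box extrapolates to zero is also the size of the dominant rearrangement. Since $\xi_s\propto S_c^{-1/d}$, halving the entropy in three dimensions increases $\xi_s$ by only 26%.

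The figures quoted in [2] allow a rough comparison. At the lowest temperature $\tau$ has risen by about three decades, and it rises by one more at $N=50$. Eq. (4) then gives $\xi_s^3\approx12$ particles, far below the heterogeneity volume $\xi^3\approx240$. This is an estimate of magnitudes and not a test.

The theorem also makes two predictions that go beyond [2]. The first concerns fixed pressure. For $\Delta\le Ts$ we find $G=A/\{T[s+(\alpha-1)s^*/N]\}$, while $S_c(T,N)$ is unchanged. Small systems then relax *faster* although their entropy is lower. In these models the finite-size AG relation is thus a property of the fixed-volume ensemble.

The second concerns low temperatures. For $\rho>1$ it is cheaper to rearrange a smaller region through configurations of higher energy. Taking $n=s^*/\ln q$ in (2) shows that $TG$ stays bounded on cooling, so the growth of $\tau$ is ultimately at most Arrhenius. The AG relation holds at high temperatures and overestimates $\tau$ at low ones. This is the direction of the deviations found in three dimensions in [7]. At fixed volume $G$ increases with decreasing $N$ in both regimes.

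The competition in (2) is related to the entropic droplet arguments of random first order theory [13], and particularly to the library construction of Lubchenko and Wolynes [14]. Those arguments estimate a barrier, using a mismatch cost that grows with the region. Our mismatch cost is constant, as it was for Adam and Gibbs, and we prove that the barrier determines the decay of the overlap.

These are theorems about lattice models. The gate and the constraint are assumptions, and we have not shown that they describe the Lennard-Jones mixture. We have also not computed $\chi_4$ for the tagged model. Within the models, the region size, the finite-size laws and the range of the AG relation are all derived. Repeating the simulations of [2] with a fast barostat would test whether the same mechanism acts in a liquid.

## Methods

***Models:*** Let $\pi$ be the Gibbs measure of $H$ on the periodic lattice. Let $\psi_i$ be independent stationary Ornstein-Uhlenbeck processes with unit variance and rate $\gamma$. We set

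$$\theta=\sqrt{T/M}\,S\psi,\qquad S=1-(1-\sqrt\alpha)P,$$

where $P$ projects onto constant vectors. This is the lattice form of the dilatation of an isotropic solid with viscous (Kelvin-Voigt) damping. Nonuniform modes have modulus $M$. The uniform mode is absent at fixed volume and has modulus $K$ at fixed pressure.

The gate $g_\Omega$ of a region $\Omega$ of $n$ sites is the indicator of $\sum_{i\in\Omega}\theta_i\ge nh$. Since $|S1_\Omega|^2=n[1+(\alpha-1)n/N]$, this condition reads

$$\hat e_\Omega\cdot\psi\ge\sqrt{2b(n)},\qquad \hat e_\Omega=S1_\Omega/|S1_\Omega|,$$

which proves (1). The generator is $\mathcal L=\mathcal L_\psi+\sum_\Omega g_\Omega\mathcal L_\Omega$. Each $\mathcal L_\Omega$ acts on $\sigma$, is reversible for $\pi$, and has total jump rate at most $\nu_\Omega$, with $\sum_{\Omega\ni i}\nu_\Omega\le\nu$. Brackets denote equilibrium averages.

The overlap is $Q(t)=\sum_i1\{\sigma_i(t)=\sigma_i(0)\}$. We set $\chi_4=\mathrm{Var}\,Q/N$, and the Binder cumulant is one third of the kurtosis of $Q$, minus one. With $v_{i,a}=1\{\sigma_i=a\}-\pi(\sigma_i=a)$, the normalized overlap is

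$$C(t)=\sum_{i,a}\langle v_{i,a}\,e^{t\mathcal L}v_{i,a}\rangle\Big/\sum_{i,a}\langle v_{i,a}^2\rangle .$$

It is nonincreasing, and its denominator is at least a constant times $N$.

In the tagged model the tags $\lambda_i(a)$ are independent and uniform in $\mathbb Z_W$, and $\lambda_\Omega(\sigma)=\sum_{i\in\Omega}\lambda_i(\sigma_i)$. Distinct configurations of $\Omega$ have uniform, pairwise independent tags. Let $\Pi_\Omega$ be the conditional expectation under $\pi$, given $\lambda_\Omega$ and the configuration outside $\Omega$. For every cube of side $\ell$ with $\ell^d\le N/2$ we take

$$\mathcal L_\Omega=\nu_\Omega m_\Omega(\Pi_\Omega-1),\qquad \nu_\Omega=\frac{\nu}{\ell^{d+1}(\ell+1)} .$$

The factor $m_\Omega\in[e^{-o(s^*)},1]$ allows for facilitation, and may be any function of the configuration outside $\Omega$. The total tag is drawn with its Boltzmann weight. Both $C$ and $S_c$ are averaged over it and over the tags; $\mathbb E$ denotes the average over tags.

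***Averaging over the dilatation:*** Put $p_\Omega=p(|\Omega|)$ and $\bar{\mathcal L}=\sum_\Omega p_\Omega\mathcal L_\Omega$. Let $\mathcal D$ and $\bar{\mathcal D}$ be the Dirichlet forms of $\mathcal L$ and $\bar{\mathcal L}$. Define $\varepsilon$ as in Theorem 1, using the smallest region. For a function $F(\sigma,\psi)$ with $\psi$-average $\bar F$, we claim that

$$\bar{\mathcal D}(\bar F)\le(1+\varepsilon)\,\mathcal D(F).\tag{5}$$

Fix $\Omega$ and put $u=\sqrt{2b}$. Let $\phi$ and $\Phi$ be the standard normal density and distribution function. Define

$$\kappa(y)=\begin{cases}p\,\Phi(y)/\phi(y),&y<u,\\ (1-p)[1-\Phi(y)]/\phi(y),&y\ge u.\end{cases}$$

Then $-(\kappa\phi)'=(1\{y\ge u\}-p)\phi$. Split the integral of $\kappa^2\phi$ at $0$ and $u$, and use $1-\Phi(y)\le\phi(y)/y$ for $y>0$. This gives

$$\langle\kappa^2\rangle\le\frac{p^2}{2}+\frac{2p^2}{u\phi(u)}+\frac p{u^2}\le\frac{4p}{u^2}=\frac{2p}{b}.$$

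Let $Y_\Omega=(-\mathcal L_\Omega)^{1/2}$, so that $\|Y_\Omega\|^2\le2\nu_\Omega$. Let $\partial_\Omega$ be the derivative along $\hat e_\Omega$. Integration by parts in $\psi$ gives

$$p\,Y_\Omega\bar F=\langle g_\Omega Y_\Omega F\rangle_\psi-\langle\kappa\,Y_\Omega\partial_\Omega F\rangle_\psi .$$

By the Cauchy-Schwarz inequality,

$$\sqrt p\,\|Y_\Omega\bar F\|\le\|g_\Omega Y_\Omega F\|+\sqrt{4\nu_\Omega/b}\;\|\partial_\Omega F\| .$$

Since $|S1_\Omega|^2\ge n/2$, every vector $w$ satisfies

$$\sum_\Omega\nu_\Omega(\hat e_\Omega\cdot w)^2\le2\nu|Sw|^2\le2\nu\max(1,\alpha)|w|^2 .$$

Write $\mathcal D=\mathcal D_\sigma+\mathcal D_\psi$, with $\mathcal D_\psi(F)=\gamma\langle|\nabla_\psi F|^2\rangle$. Minkowski's inequality over $\Omega$ now yields $\bar{\mathcal D}(\bar F)^{1/2}\le\mathcal D_\sigma(F)^{1/2}+[\varepsilon\mathcal D_\psi(F)]^{1/2}$, which implies (5).

Let $R=(1-t\mathcal L)^{-1}$ and $\bar R=(1-t\bar{\mathcal L})^{-1}$. For a function $v(\sigma)$ we use the standard variational formula (see [15])

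$$\langle vRv\rangle=\sup_F\big[2\langle vF\rangle-\langle F^2\rangle-t\mathcal D(F)\big].$$

Restricting $F$ to functions of $\sigma$ gives a lower bound. Replacing $F$ by $\bar F$ and using (5) gives an upper bound. Thus

$$\langle v\bar Rv\rangle\le\langle vRv\rangle\le\Big\langle v\Big(1-\frac{t\bar{\mathcal L}}{1+\varepsilon}\Big)^{-1}v\Big\rangle .\tag{6}$$

***Proof of Theorem 1:*** Here $\bar{\mathcal L}$ is $p$ times the ungated generator. Multiplying (6) by $t$ and letting $t\to\infty$ gives the first assertion.

For the second, expanding the quadratic form of $1-t\mathcal L$ at $(R-\bar R)v$ gives

$$\|(R-\bar R)v\|^2\le\langle vRv\rangle-\langle v\bar Rv\rangle\le\tfrac{\varepsilon}{4}\|v\|^2 .$$

The last step uses (6) and the spectral theorem. Now replace $t$ by $t/j$ and telescope $R^j-\bar R^j$. For $y\ge0$ we have $0\le(1+y/j)^{-j}-e^{-y}\le1/(\mathrm ej)$, since the difference equals $ye^{-y}/j$ at its maximum. Hence

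$$\|(e^{t\mathcal L}-e^{t\bar{\mathcal L}})v\|\le\Big(\frac{j\sqrt\varepsilon}{2}+\frac{2}{\mathrm ej}\Big)\|v\|\le2\varepsilon^{1/4}\|v\|\qquad\text{for } j=\lceil\varepsilon^{-1/4}\rceil .$$

Finally, $\langle(Q/N)^r\rangle$ is an average over $r$-tuples of sites of $\sum_a\langle1_ae^{t\mathcal L}1_a\rangle$. Here $1_a$ is the indicator that the tuple is in state $a$, and $\sum_a\|1_a\|^2=1$. The bound follows. ∎

***Thermodynamic input:*** We use the following standard facts [16, 17]. They are uniform in the boundary condition. Facts (i) and (ii) also hold for the torus and for a cube with one site removed.

(i) A cube of $n$ sites has $\ln Z(T')=-nf(T')/T'+o(n)$.

(ii) Uniqueness makes $f$ differentiable at $T$. By (i) and Chernoff's bound, for each $\eta>0$ the energy per site is within $\eta$ of $e$, except with probability $e^{-cn}$. On that event $-\ln\pi(\sigma_\Omega|\text{outside})=ns+O(\eta n)$.

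(iii) For $e'$ above the ground-state energy, the number of configurations with energy at most $ne'$ is $\exp\{n\inf_{T'>0}[e'-f(T')]/T'+o(n)\}$.

(iv) By uniqueness, the law of the central site of a large cube becomes independent of the boundary condition.

(v) For a nontrivial interaction, $f$ is strictly concave.

Below, "with high probability" means with probability tending to one as $s^*\to\infty$.

***Configurational entropy:*** The following is the usual estimate for random hashing [18]. Let $U$ be the torus, a cube, or a cube less one site, with $|U|\ge(1+\eta)n_s$. Condition on the outside, and let $\mathcal P(z)$ be the probability that $\lambda_U=z$. Pairwise independence gives, for each $\sigma$,

$$\mathbb E\,[W\mathcal P(\lambda_U(\sigma))]\le1+W\pi(\sigma_U|\text{outside}).\tag{7}$$

Let $\mathcal S$ denote Shannon entropy. Jensen's inequality gives

$$0\le s^*-\mathbb E\,\mathcal S(\lambda_U|\text{outside})\le\big\langle\ln[1+W\pi(\sigma_U|\text{outside})]\big\rangle\to0.\tag{8}$$

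The limit follows from (ii): $W\pi$ is exponentially small except on an event of exponentially small probability, where the logarithm is at most $s^*+1$.

Take $U$ to be the torus. Then $NS_c=\mathcal S(\sigma)-\mathbb E\,\mathcal S(\lambda_U)=Ns-s^*+o(N)$, which proves Theorem 2(a).

***Lower bound on the relaxation time:*** We show that no rearrangement occurs anywhere in the box for a time of nearly $e^G/\nu$. Resampling a cube $\Omega$ changes it with probability at most $\min(1,y_\Omega)$, where

$$y_\Omega=\sum_{\sigma'_\Omega\ne\sigma_\Omega}1\{\lambda_\Omega(\sigma')=\lambda_\Omega(\sigma)\}\,e^{-[H(\sigma')-H(\sigma)]/T}.$$

Fix $\eta_0>0$. After division by $s^*$, the expressions in (2) converge to continuous functions of $n/s^*\in[0,1/s]$ for each $T'$. By compactness there is a finite set of temperatures $T'\ge T$ such that, for every $n\le n_s$, one of them satisfies

$$b(n)+\{T's^*+n[f(T')-e]\}/T\ge G-\eta_0s^*.\tag{9}$$

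There are $e^{o(s^*)}$ cubes. By (ii), with high probability every cube with $n\le n_s$ has energy at most $ne+\eta s^*$. For $n$ below a small multiple of $\eta s^*$ this bound is automatic. Subadditivity of the power $T/T'\le1$, together with (i), gives

$$\mathbb E\,y_\Omega^{T/T'}\le\exp\{-s^*+n[e-f(T')]/T'+\eta s^*/T'+o(s^*)\}.$$

Choose $\eta$ small compared with $\eta_0T/\max T'$. Markov's inequality, a union bound and (9) then show that, with high probability, all these cubes satisfy

$$p_\Omega y_\Omega\le e^{-G+2\eta_0s^*}.$$

Larger cubes satisfy $p_\Omega\le e^{-b(n_s)}\le e^{-G}$, because $b$ is increasing.

The dilatation is stationary and independent of $\sigma(0)$, and $\sigma$ is constant until the first rearrangement. The probability of a rearrangement before time $t$ is therefore at most $N\nu t\,e^{-G+2\eta_0s^*}+o(1)$. Hence $C(t)\to1$ at $\nu t=e^{G-3\eta_0s^*}$, and $\ln\nu\tau\ge G-o(s^*)$.

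***Upper bound on the relaxation time:*** We use a path argument [19], in which a small region of high energy travels through a larger one and renews it.

Let $n_0$ minimize (2) at the limiting value $x$, so that $n_0/s^*$ is fixed. Since $X=\infty$ for $n<s^*/\ln q$, we have $n_0\ge s^*/\ln q$. Put $e'=e+X(n_0)/n_0\ge e$.

Fix a small $\eta>0$ and a site, labelled 0. Let $V$ be a cube centred there, of volume $(1+4\eta)n_s+o(s^*)$. Cut $V$ into a fixed number of equal cubic cells. Take enough cells that, for some integer $k$, both $k^d$ and $(k+1)^d$ cells have volume between $(1+\eta)n_0$ and $(1+2\eta)n_0$. A *window* is a cube of $k^d$ cells in $V$, and $n$ now denotes its volume.

*Step 1: with high probability, every window realizes every tag at energy at most $n(e'+2\eta)$.*

By (2) and concavity of $f$, we have $e'\ge f(T')+T's^*/n_0$ for all $T'>0$. By (iii), a window has at least $e^{(1+\eta)s^*-o(s^*)}$ configurations of energy at most $n(e'+\eta)$.

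Set aside a fixed number $r>4/\eta$ of its sites and put them in state 1. At least $e^{(1+\eta/2)s^*}$ distinct configurations remain, and their energies change by $O(1)$. By Chebyshev's inequality, a given tag is missed by all of them with probability at most $e^{-\eta s^*/2}$. With high probability the missed fraction of $\mathbb Z_W$ is thus below $e^{-\eta s^*/4}$.

Switching one of the $r$ sites to state 2 shifts all these tags by a uniform amount. The $r$ shifts are independent of each other and of the tags used so far. A given tag is missed by all $r$ shifted sets with probability at most $e^{-r\eta s^*/4}$. A union bound over the $W$ tags and the finitely many windows completes the step.

*Step 2: paths.*

A *sector* $\zeta$ specifies $\lambda_V$ and the configuration outside $V$. Let $\pi_\zeta$ be the corresponding conditional measure. Draw $\sigma$ from $\pi$, and $\sigma'$ from $\pi_\zeta$ in the sector of $\sigma$.

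Call the pair *good* if two conditions hold. First, every cell has energy per site within $\eta$ of $e$ in both configurations. Second, $\mathcal P(\lambda_V)\le e^{-(1-\eta)s^*}$. By (ii), (7) and Markov's inequality, the pair is good with high probability.

Choose windows $U_1,\dots,U_J$ that cover $V$, each displaced from the preceding one by one cell. The number $J$ is independent of $s^*$. For a good pair, define $\omega_j$ as follows:

- on $(U_1\cup\dots\cup U_{j-1})\setminus U_j$ it equals $\sigma'$;
- on the remaining sites outside $U_j$ it equals $\sigma$;
- on $U_j$ it is a configuration from Step 1, chosen so that $\lambda_V(\omega_j)=\lambda_V(\sigma)$.

Put $\omega_0=\sigma$ and $\omega_{J+1}=\sigma'$. Each $\omega_j$ has energy in $V$ at most $|V|e+X(n_0)+O(\eta s^*)$. By (i) and the bound on $\mathcal P$,

$$\pi_\zeta(\omega_j)\ge\mu\equiv\exp[-X(n_0)/T-O(\eta s^*)].$$

Consecutive configurations differ only within a cube $\Omega\subset V$ of $(k+1)^d$ cells, and have the same tag there. For any $F(\sigma)$, the function $\Pi_\Omega F$ therefore takes the same value at both, so

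$$|F(\omega_j)-F(\omega_{j+1})|\le2\{\pi_\zeta[(F-\Pi_\Omega F)^2]/\mu\}^{1/2}.$$

These cubes have $\nu_\Omega m_\Omega p_\Omega\ge\nu e^{-b(n_0)-O(\eta s^*)}$. Summing along the path and averaging over sectors gives

$$\big\langle[F(\sigma)-F(\sigma')]^2\,1_{\rm good}\big\rangle\le\Theta\,\bar{\mathcal D}(F),\qquad\Theta=\nu^{-1}e^{G+O(\eta s^*)}.\tag{10}$$

*Step 3: decay of the overlap.*

Let $v=v_{0,a}$. We first show that $\mathbb E\|\Pi_Vv\|^2\to0$. By (iv), conditioning on the outside of $V$ has a vanishing effect on $\sigma_0$. By Pinsker's inequality, the mean square effect of conditioning further on $\lambda_V$ is at most the mutual information of $\sigma_0$ and $\lambda_V$ given the outside. This information is at most

$$s^*-\mathcal S(\lambda_{V\setminus0}\,|\,\text{sites outside }V\setminus0),$$

whose average tends to zero by (8).

Now write $\langle vF\rangle=\langle v(\sigma)[F(\sigma)-F(\sigma')]\rangle+\langle F\,\Pi_Vv\rangle$. Using $|v|\le1$ and (10),

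$$\langle vF\rangle\le[\Theta\bar{\mathcal D}(F)]^{1/2}+\beta\|F\|,\qquad\beta=2\,\mathrm{Prob}(\text{not good})^{1/2}+\|\Pi_Vv\|,$$

with $\mathbb E\beta^2\to0$. Since $e^{t\mathcal L}\le R$, Eq. (6) and the variational formula for $\bar{\mathcal L}$ give

$$\langle ve^{t\mathcal L}v\rangle\le\beta^2+(1+\varepsilon)\Theta/t .$$

Here $\varepsilon$ is bounded independently of $s^*$ and $N$. Tags for which Step 1 fails contribute $o(1)$. The bound is the same at every site, so $\tau$ is at most a constant times $\Theta$. Letting $\eta\to0$ completes the proof of Theorem 2(b). No upper bound on $N$ was used in these three steps.

***Range of the Adam-Gibbs relation:*** The function $X$ is convex, being a supremum of affine functions. Taking $T'=T$ gives $X(n)\ge Ts(n_s-n)$. By (v), the supremum at $n=n_s$ is zero and is attained only at $T'=T$. The left derivative of $X$ at $n_s$ is therefore $f(T)-e=-Ts$.

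For $\alpha=0$, $b$ is also convex, and $b'(n_s)\to\rho s$. In the limit, the minimum in (2) lies at $n_s$ exactly when $\rho\le1$, and is otherwise lower by an amount of order $s^*$. Since

$$b(n_s)=\frac{\Delta s^*}{T(s-s^*/N)},$$

parts (a) and (b) give Theorem 2(c). For $\alpha>1$ we have $b'\le\Delta/T$ everywhere, so $G=b(n_s)$ whenever $\Delta\le Ts$. This is the fixed-pressure formula quoted in the text.

***Arbitrarily large systems:*** It remains to prove the lower bound in (d). Let $\alpha=0$ and $\rho<1$. Put $T'=T/(1-\rho)$ and

$$s_\rho=\frac{f(T)-f(T')}{T'-T},\qquad\delta=\frac{s_\rho-s}{s(1-x)}.\tag{11}$$

Concavity and differentiability of $f$ give $s_\rho\ge s$, and $s_\rho\to s$ as $\rho\to0$.

We have $\min(1,y_\Omega)\le y_\Omega^\rho$ and $\mathbb E\,y_\Omega\le1/[W\pi(\sigma_\Omega|\text{outside})]$. By Jensen's inequality and (i), for $n\le n_s$,

$$\mathbb E\langle y_\Omega^\rho\rangle\le\exp[-\rho s^*+n\rho s_\rho+o(s^*)].$$

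Convexity gives $b(n)\ge b(n_s)-\rho s(n_s-n)-o(s^*)$. Also $b(n_s)=n_s\rho s(1-x)+o(s^*)$. Combining these,

$$p_\Omega\,\mathbb E\langle y_\Omega^\rho\rangle\le e^{-(1-\delta)b(n_s)+o(s^*)}.$$

Larger cubes have $p_\Omega\le e^{-b(n_s)}$. By stationarity, a given site changes before time $t$ with probability at most $\nu t\,e^{-(1-\delta)b(n_s)+o(s^*)}$, whatever the value of $N$. This proves (d). ∎
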